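# The strong Lefschetz property in codimension three: order at most three, and a bound for every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a graded Artinian Gorenstein algebra of codimension three over a field of characteristic zero, and let $\nu$ be the least degree of an element of its ideal. We prove that $A$ is strong Lefschetz when $\nu\le 3$. This covers every Hilbert function of Sperner number at most nine, and every height three complete intersection with a generator of degree at most three. For larger $\nu$, we prove that the strong Lefschetz property holds up to an additive error $\nu-3$, whatever the socle degree and the Sperner number. We also prove the ternary Gordan–Noether theorem in characteristic greater than the degree, as conjectured by Abdallah, Altafi, Iarrobino, Seceleanu and Yaméogo.

## 1. Introduction

Let $R=\mathsf k[x_1,x_2,z]$, and let $A=R/I$ be a standard-graded Artinian Gorenstein (AG) algebra of socle degree $j$. Its *Sperner number* is the largest value of its Hilbert function. Its *order* $\nu$ is the least degree of a nonzero form in $I$.

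**Definition 1.1.** Let $\ell$ be a general linear form. The algebra $A$ is *strong Lefschetz* (SL) if $\ell^{j-2i}:A_i\to A_{j-i}$ is bijective for all $i\le j/2$. The *Lefschetz defect* of $A$ is the least integer $c\ge0$ such that $\ell^k:A_i\to A_{i+k}$ is injective whenever $2i+k\le j-c$.

Thus $A$ is SL exactly when its defect is zero. By Gorenstein duality, a defect of at most $c$ means that $\ell^k:A_i\to A_{i+k}$ has maximal rank whenever $|2i+k-j|\ge c$. Equivalently, every Jordan string of $\ell$, running from degree $a$ to degree $b$, satisfies $|a+b-j|\le c$.

In characteristic zero, the Gordan–Noether theorem [GN] handles the map $A_1\to A_{j-1}$. Much less is known about the maps $A_i\to A_{j-i}$ for $i\ge2$. The weak Lefschetz property, which concerns $k=1$ only, holds for complete intersections [HMNW], for algebras of order two [MZ], and when the Sperner number occurs three times (see [Ja] and its references). The SL property holds for $j\le5$ [BMMNZ] and for Jacobian rings of smooth plane quartics [DGI].

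The closest earlier work is that of Abdallah, Altafi, Iarrobino, Seceleanu and Yaméogo [AAISY]. They proved SL for Sperner number at most six and for some Hilbert functions of order two, and left two infinite families of order two open. In characteristic $p>j$ they treated all the maps except $A_1\to A_{j-1}$, and conjectured that this map is bijective too.

**Main Theorem.** *Let $A$ be a codimension three AG algebra of order $\nu$ and socle degree $j$ over an infinite field $\mathsf k$.*

1. *If $\operatorname{char}\mathsf k=0$ and $\nu\le3$, then $A$ is strong Lefschetz.*
2. *If $\operatorname{char}\mathsf k=0$ and $\nu\geq 4$, then the Lefschetz defect of $A$ is at most $\nu-3$.*
3. *If $\operatorname{char}\mathsf k=p>j$, then $\ell^{j-2}:A_1\to A_{j-1}$ is bijective for general $\ell$.*

*Proof.* Parts 1 and 2 are Theorem 3.1, and part 3 is Theorem 3.9. ∎

An algebra of order at least four has $\dim A_3=10$. Part 1 therefore gives the following.

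**Corollary 1.2.** *In characteristic zero, a codimension three AG algebra is SL in each of these cases:*

- *its Sperner number is at most nine;*
- *it is a complete intersection of type $(a,b,c)$ with $a\le3$;*
- *it has socle degree six and Hilbert function other than $(1,3,6,10,6,3,1)$.*

The table lists the results in characteristic zero by Hilbert function.

| Hilbert function | Covered by [AAISY] | Here |
|---|---|---|
| order two | except $(1,3,5,6,7,\dots)$ and $(1,3,5,7,\dots)$ | SL |
| $(1,3,6,6,\dots)$, $(1,3,6,3,1)$ | yes | SL |
| $(1,3,6,h_3,\dots)$ with $h_3=7,8,9$ | no | SL |
| order four | no | defect $\le1$ |
| order $\nu\ge5$ | no | defect $\le\nu-3$ |

The theorem does not decide the SL property in order four or more, even for complete intersections. We do not claim that $\nu-3$ is optimal. Part 2 is informative when $j$ is large compared with $\nu$.

The proof takes place on a plane curve $X$ defined by one element of $I$, which may be reducible or nonreduced. The socle functional defines a rank two bundle on $X$, in the usual way that functionals on sections of a line bundle correspond to extensions (compare [Be]). A kernel element of $\ell^k$ gives a section of this bundle. We differentiate the section with respect to $\ell$ and form its Wronskian. Beyond the boundary of the asserted range, the Wronskian vanishes for degree reasons. On the boundary it defines a rational connection on the dual plane. We show that this connection is flat by studying its poles, and then obtain a contradiction.

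Differentiating a family of kernel elements is an idea from [BFP], also used in [AAISY]. Wronskians give the SL property for binary forms (see [McD]). The use of colon ideals to remove a common factor appears in [MZ].

## 2. Tools

Until §3.5 the characteristic is zero. Extending the field does not change the rank of a general multiplication map, so we assume that $\mathsf k$ is algebraically closed.

### 2.1. Colon ideals and low degrees

If $g\notin I$ is a form, then $R/(I:g)$ is AG of socle degree $j-\deg g$.

For general $\ell$ we have $\ell^j\ne0$ in $A$. If $I$ contains no linear form, then $\ell^{j-2}:A_1\to A_{j-1}$ is bijective, by the Gordan–Noether theorem and the Hessian criterion [MW] (see [AAISY, §2.2]). So in this case $\ell^k$ is injective on $A_i$ whenever $i\le1$ and $2i+k\le j$.

### 2.2. A rank two bundle on a plane curve

Let $0\ne f\in I$ have degree $\nu$, and let $X\subset\mathbb P^2$ be the scheme $f=0$. By a *component* of $X$ we mean an irreducible component with its reduced structure. Every section of $\mathcal O_X(n)$ is given by a form of degree $n$, and this form is unique if $n<\nu$.

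**Lemma 2.1.** *There is an exact sequence of vector bundles*
$$0\to\mathcal O_X(\nu-3-j)\to W\to\mathcal O_X\to0 \tag{2.1}$$
*such that, for $t\le j$, a form $P\in R_t$ lies in $I$ if and only if $P|_X$ lifts to a section of $W(t)$.*

*Proof.* The socle functional $F:R_j\to A_j\cong\mathsf k$ factors through $H^0(\mathcal O_X(j))$. Since $\omega_X=\mathcal O_X(\nu-3)$, Serre duality identifies $F$ with a class in $\operatorname{Ext}^1(\mathcal O_X,\mathcal O_X(\nu-3-j))$. Let (2.1) be the corresponding extension.

The coboundary of $P$ lies in $H^1(\mathcal O_X(\nu-3-j+t))=H^0(\mathcal O_X(j-t))^*$, and it is the functional $Q\mapsto F(PQ)$. It vanishes exactly when $P\in I$. ∎

Any three sections of a rank two bundle satisfy
$$(s_0\wedge s_1)s_2-(s_0\wedge s_2)s_1+(s_1\wedge s_2)s_0=0. \tag{2.2}$$

### 2.3. The generic line

Put $K=\mathsf k(a_1,a_2)$ and $\ell=z+a_1x_1+a_2x_2$. Thus $a_1,a_2$ are affine coordinates on the dual plane. From now on, forms and sections have coefficients in $K$.

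The derivations $\partial_u=\partial/\partial a_u$, for $u=1,2$, act on the sections of any bundle defined over $\mathsf k$. They commute with bundle maps defined over $\mathsf k$, and $\partial_u\ell=x_u$.

Let $D=X\cap\{\ell=0\}$. We use the following facts.

- The scheme $D$ has length $\nu$, and $x_1,x_2$ have no common zero on it. The line $\ell=0$ is transversal to each component of $X$.
- The points of $D$ lie over the generic points of $X$. Hence a section defined over $\mathsf k$ on a dense open subset of $X$ is regular along $D$. In particular, we can fix a splitting of (2.1) that is defined over $\mathsf k$ and regular along $D$.
- A rational section killed by $\partial_1$ and $\partial_2$ is defined over $\mathsf k$. Indeed, the local ring of $X$ at a generic point has the form $E[\epsilon]/(\epsilon^r)$ for a field $E$, and the field of constants of $E(a_1,a_2)$ is $E$.

### 2.4. Weighted derivatives

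Given a rational one-form $\beta=\beta_1da_1+\beta_2da_2$, put
$$\lambda_u=x_u+\beta_u\ell,\qquad \rho=\tfrac12(\partial_2\beta_1-\partial_1\beta_2).$$
Then $\ell,\lambda_1,\lambda_2$ is a basis of the linear forms. Let $\varepsilon_{uv}$ be alternating with $\varepsilon_{12}=1$, and define a symmetric tensor $S$ by
$$\partial_v\beta_u-\beta_u\beta_v=S_{uv}+\rho\,\varepsilon_{uv}.$$

We use the standard calculus of projective differential geometry [BEG]. For a family $\gamma_{u_1\dots u_r}$ of scalars or sections, with indices in $\{1,2\}$ and an assigned *weight* $w$, set
$$\nabla_v\gamma_{u_1\dots u_r}=\partial_v\gamma_{u_1\dots u_r}+(w-r)\beta_v\gamma_{u_1\dots u_r}-\sum_{m=1}^r\beta_{u_m}\gamma_{u_1\dots v\dots u_r},$$
where $v$ replaces $u_m$ in the last sum. The result again has weight $w$. Weights add under products, and the Leibniz rule holds.

We give $\ell,\varepsilon,\rho$ the weights $1,3,-3$. Direct computation gives $\nabla\varepsilon=0$ and
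$$\nabla_u\ell=\lambda_u,\qquad \nabla_v\lambda_u=(S_{uv}+\rho\varepsilon_{uv})\ell,\qquad (\nabla_2\nabla_1-\nabla_1\nabla_2)\gamma=2w\rho\gamma, \tag{2.3}$$
where $\gamma$ has weight $w$ and no indices.

## 3. Lefschetz properties

Sections 3.1–3.4 prove the following statement, in which $A$ may have any codimension at most three.

**Theorem 3.1.** *Let $A=R/I$ be AG of socle degree $j$, in characteristic zero, and suppose that $I$ contains a nonzero form $f$ of degree $\nu$. If*
$$c:=j-2i-k\ \ge\ \max(\nu-3,0),$$
*then $\ell^k:A_i\to A_{i+k}$ is injective for general $\ell$.*

### 3.1. The Wronskian, and algebras of order two

Suppose that the theorem is false, and take a counterexample with $\nu$ minimal. Then $k\ge1$, and there is a form $\varphi$ of degree $i$ over $K$ with
$$\varphi\notin I,\qquad P:=\ell^k\varphi\in I .$$

The form $\varphi$ is coprime to $f$. To see this, suppose that an irreducible factor $g$ of $f$ divides $\varphi$. Then $g\notin I$, so $f/g$ has positive degree. The ideal $I:g$ contains $f/g$ and $\ell^k\varphi/g$, but not $\varphi/g$. Passing to $I:g$ replaces $c$ by $c+\deg g$, so we get a counterexample with smaller $\nu$. Thus $\varphi$ is a nonzerodivisor on $X$.

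Put $t=i+k$ and $\delta=\nu-3-c\le0$. By Lemma 2.1, $P$ lifts to a section $\sigma$ of $W(t)$, and $\det W(t)=\mathcal O_X(k+\delta)$. Along $D$ write $\sigma=(\tau,P)$ in the fixed splitting, where $\tau$ is a local section of $\mathcal O_X(\delta-i)$. Then
$$\sigma\wedge\partial_u\sigma=\ell^{k-1}\eta_u,\qquad \eta_u=kx_u\tau\varphi+\ell(\tau\,\partial_u\varphi-\varphi\,\partial_u\tau). \tag{3.1}$$
The left side of the first equation is a global section. Hence $\eta_u$ is a form of degree $\delta+1$.

**Lemma 3.2.** *We have $(\eta_1,\eta_2)\ne(0,0)$ and $\delta=0$. There are $\theta,\alpha_1,\alpha_2\in K$ with $\eta_u=\theta x_u+\alpha_u\ell$, and $\theta=k\tau\varphi$ on $D$.*

*Proof.* If $\eta_1=\eta_2=0$, then $\tau/P$ is killed by both derivations. It is therefore defined over $\mathsf k$, and so it is regular along $D$. Then $\sigma/\ell^k$ is a global section of $W(i)$ lifting $\varphi$. Lemma 2.1 gives $\varphi\in I$, a contradiction.

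By (3.1), the form $x_2\eta_1-x_1\eta_2$ vanishes on $D$. Its degree is $\delta+2=\nu-1-c<\nu$, so it is divisible by $\ell$. Hence $\eta_u=\theta x_u+\alpha_u\ell$ for forms $\theta,\alpha_u$ of degree $\delta$. They are not all zero, so $\delta=0$. The last assertion follows by restricting (3.1) to $D$. ∎

If $\nu\le2$, then $\delta<0$, so the theorem is already proved in that case. From now on $\delta=0$ and $\nu\ge3$. By minimality, $I$ contains no linear form, so §2.1 gives $i\ge2$.

**Lemma 3.3.** *We have $\theta\ne0$.*

*Proof.* Suppose that $\theta=0$. Then $(\alpha_1,\alpha_2)\ne(0,0)$, and $\tau\varphi=\ell\vartheta$ along $D$ for some regular $\vartheta$. On $D$, put $B_u=2\tau\,\partial_u\varphi$ and $C_u=2\varphi\,\partial_u\tau$. Differentiating $\tau\varphi=\ell\vartheta$ and using (3.1), we find that on $D$
$$B_u=\alpha_u-(k-1)\vartheta x_u,\qquad C_u=(k+1)\vartheta x_u-\alpha_u .$$
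Also $B_uC_v=0$ for all $u,v$, because $\tau\varphi=0$ on $D$.

Work in the local ring of $D$ at one of its points. Since $(k+1)B_u+(k-1)C_u=2\alpha_u$, some $B_u$ or $C_u$ is a unit. Hence $C_1=C_2=0$ or $B_1=B_2=0$. In either case $\alpha_2x_1-\alpha_1x_2=0$ in this local ring.

So this nonzero linear form in $x_1,x_2$ vanishes on $D$. That is impossible, because $D$ has length at least three. ∎

Thus $\tau$ and $\varphi$ are units along $D$. Put $\beta_u=\alpha_u/\theta$, so that
$$\sigma\wedge d\sigma=\theta\ell^k\left(\frac{d\ell}{\ell}+\beta\right).$$
A linear change of coordinates on $\mathbb P^2$ rescales the generic form $\ell$ by an element of $K^*$. This changes $\beta$ by a closed form. So $d\beta=-2\rho\,da_1\wedge da_2$ is a rational two-form on the dual plane that is independent of the coordinates.

For $p\in\mathbb P^2(\mathsf k)$, let $L_p$ be the line $\ell(p)=0$ in the dual plane.

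**Lemma 3.4.** *For all but finitely many $p\in X(\mathsf k)$, the restriction of $\beta$ to the projective line $L_p$ has only simple poles, with residues in $\frac1k\mathbb Z$.*

*Proof.* Let $\xi=x_2\partial_1-x_1\partial_2$. It kills $\ell$, and at a fixed point $p$ it is tangent to $L_p$. From (3.1) we obtain
$$\theta(x_2\beta_1-x_1\beta_2)=\tau\,\xi\varphi-\varphi\,\xi\tau.$$
On $D$ we have $\theta=k\tau\varphi$. Hence $\beta|_{L_p}=\frac1k\,d\log(\varphi/\tau)|_{L_p}$ at the generic point $p$ of each component, and therefore at all but finitely many closed points. ∎

### 3.2. The structure equations

Adjoin $\sqrt\theta$ to $K$, and divide $\sigma$ and $\varphi$ by it. This leaves $\beta$ unchanged and makes $\theta=1$. Use the notation of §2.4, giving $\sigma$ and $P$ weight $k/2$ and $\varphi$ weight $-k/2$.

Put $\sigma_u=\nabla_u\sigma$, and let $\sigma_{uv}$ be the symmetric part of $\nabla_v\sigma_u$. By (2.3),
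$$\nabla_v\sigma_u=\sigma_{uv}+\tfrac k2\rho\,\varepsilon_{uv}\sigma .$$
Equation (3.1) now reads $\sigma\wedge\sigma_u=\ell^{k-1}\lambda_u$. Differentiate it, and take alternating and symmetric parts. We get
$$\sigma_u\wedge\sigma_v=-\rho\,\varepsilon_{uv}\ell^k,\qquad \sigma\wedge\sigma_{uv}=\ell^{k-2}\big((k-1)\lambda_u\lambda_v+S_{uv}\ell^2\big). \tag{3.2}$$

The images of $\sigma_u$ and $\sigma_{vw}$ in $\mathcal O_X(t)$ are divisible by $\ell^{k-1}$ and $\ell^{k-2}$, respectively. Hence
$$\sigma_u\wedge\sigma_{vw}=\ell^{k-2}T_{u,vw}$$
for unique quadrics $T_{u,vw}$. When $k=1$, the divisibility of $\sigma_{vw}$ is vacuous and $T_{u,vw}=\ell\,\sigma_u\wedge\sigma_{vw}$.

Differentiating the first equation of (3.2) gives
$$T_{1,2w}-T_{2,1w}=-(\nabla_w\rho)\,\ell^2-\tfrac{3k}{2}\rho\,\ell\lambda_w . \tag{3.3}$$

Next apply (2.2) to $\sigma,\sigma_1,\sigma_2$, and take the wedge product with $\sigma_{vw}$. After cancelling $\ell^{2k-3}$, we obtain a cubic that vanishes on $X$. Thus, as polynomials,
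$$\lambda_2T_{1,vw}-\lambda_1T_{2,vw}+\rho\ell\big((k-1)\lambda_v\lambda_w+S_{vw}\ell^2\big)=Q_{vw}f. \tag{3.4}$$
Here the $Q_{vw}$ are scalars if $\nu=3$, and they are zero if $\nu\ge4$.

### 3.3. The connection is flat

**Proposition 3.5.** *We have $\rho=0$.*

We assume $\rho\ne0$ throughout this subsection. Then $\nabla\rho\ne0$, since otherwise $3\beta=d\log\rho$ would be closed.

Suppose first that $\nu\ge4$. Expand in the basis $\ell,\lambda_1,\lambda_2$. The coefficients of $\ell^2\lambda_1$ and $\ell^2\lambda_2$ in (3.4) show that no $T_{u,vw}$ has an $\ell^2$ term. Then (3.3) gives $\nabla\rho=0$, a contradiction.

So $\nu=3$. Write
$$f\equiv f_0\ell^3+\ell^2(f^1\lambda_1+f^2\lambda_2)\pmod{(\lambda_1,\lambda_2)^2},$$
where the superscripts on $f$ are indices. By (3.4), the $\ell^2$ coefficients of $T_{1,vw}$ and $T_{2,vw}$ are $Q_{vw}f^2$ and $-Q_{vw}f^1$. Together with (3.3) and the $\ell^3$ coefficient of (3.4), this gives
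$$\rho S_{vw}=Q_{vw}f_0,\qquad \nabla_w\rho=-\sum_vQ_{vw}f^v. \tag{3.5}$$
The $\ell^3$ coefficient of the identity $\partial_wf=0$ gives
$$\partial_wf_0-3\beta_wf_0=-\sum_vf^v(S_{vw}+\rho\varepsilon_{vw}). \tag{3.6}$$

If $f_0=0$, then (3.5) gives $S=0$ and (3.6) gives $f^1=f^2=0$. This would force $\nabla\rho=0$. So $h=f_0/\rho$ is a nonzero rational function on the dual plane. Equations (3.5) and (3.6) now yield
$$\partial_1h=f^2,\qquad \partial_2h=-f^1, \tag{3.7}$$
$$\partial_w\rho-3\beta_w\rho=\frac{S_{1w}\,\partial_2h-S_{2w}\,\partial_1h}{h}. \tag{3.8}$$

We use these equations to study the poles of $\beta$. Let $Z=\{\zeta=0\}$ be an irreducible affine curve along which $\beta$ has a pole of order $n\ge1$. Write $\beta_u=\zeta^{-n}b_u$ and $\zeta_u=\partial_u\zeta$.

A general point of $Z$ represents a line $L\subset\mathbb P^2$, on which $(x_1:x_2)$ is a coordinate. Put
$$D_L=L\cap X,\qquad p_\zeta=(\zeta_1:\zeta_2)\in L,\qquad p_b=(b_1:b_2)\in L .$$
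For $p\in L$, the line $L_p$ is tangent to $Z$ at the chosen point exactly when $p=p_\zeta$.

A point $p\in D_L$ other than $p_\zeta$ moves as $L$ moves in $Z$, since otherwise $Z$ would be $L_p$. So Lemma 3.4 applies to $p$. If also $p\ne p_b$, then $\beta|_{L_p}$ has a pole of order exactly $n$ at the chosen point.

**Lemma 3.6.** *One of the following holds.*

- *(a) The form $\beta-r\,d\zeta/\zeta$ is regular along $Z$, for some constant $r$.*
- *(b) $D_L=3p_\zeta$.*
- *(c) The point $p_b\ne p_\zeta$ is a multiple point of $D_L$, and $h$ has a pole of order at least three along $Z$.*

*Proof.* Assume that (b) fails, so that $D_L$ contains a point $p\ne p_\zeta$.

Suppose first that $p_b=p_\zeta$. Then $b_u=r\zeta_u$ on $Z$, for a function $r$ on $Z$. Restricting to $L_p$ and using Lemma 3.4, we get $n=1$. We also get that $r$ takes values in $\frac1k\mathbb Z$ at general points of $Z$. So $r$ is constant, and (a) holds.

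Now suppose that $p_b\ne p_\zeta$. Then $\omega=b_1\zeta_2-b_2\zeta_1$ is a unit along $Z$. Let $e\in\mathbb Z$ be the pole order of $h$ along $Z$. The vector field $\mathfrak t=\zeta_2\partial_1-\zeta_1\partial_2$ kills $\zeta$, so it does not increase pole orders. We have
$$\beta(\mathfrak t)=\omega\zeta^{-n},\qquad \rho=-\tfrac n2\,\omega\zeta^{-n-1}+O(\zeta^{-n}),\qquad S(\mathfrak t,\mathfrak t)=-\omega^2\zeta^{-2n}+O(\zeta^{-n}).$$
Moreover $S_{uv}=O(\zeta^{-2n})$ and $\partial_uh/h=-e\zeta_u/\zeta+O(1)$.

Contract (3.8) with $\mathfrak t$. The coefficient of $\zeta^{-2n-1}$ is $\frac{3n}{2}\omega^2$ on the left and $e\omega^2$ on the right. Therefore
$$e=3n/2,$$
so $n\ge2$ and $e\ge3$. By Lemma 3.4, $D_L$ is now supported in $\{p_b,p_\zeta\}$.

It remains to exclude $D_L=2p_\zeta+p_b$. Let $\bar f(x_1,x_2)$ be the restriction of $f$ to $\ell=0$. Since $x_u=\lambda_u-\beta_u\ell$, we have
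$$f^u=\zeta^{-2n}\frac{\partial\bar f}{\partial x_u}(b_1,b_2)+O(\zeta^{-n}).$$
If $D_L=2p_\zeta+p_b$, then on $Z$ we have $\bar f=m_1^2m_2$, where the linear forms $m_1,m_2$ vanish at $p_\zeta,p_b$ respectively. By (3.7), $\mathfrak th=\zeta_1f^1+\zeta_2f^2$. Its coefficient of $\zeta^{-2n}$ is
$$m_1(b_1,b_2)^2\,m_2(\zeta_1,\zeta_2)\ne0 .$$
But $\mathfrak th$ has pole order at most $e=3n/2<2n$. This contradiction proves (c). ∎

*Proof of Proposition 3.5.* There are three cases for the cubic $X$.

*Case 1: $X$ is not a union of lines through one point.* Then $X$ is reduced and has no triple point.

A multiple point of $D_L$ either stays fixed as $L$ moves in $Z$, or is a moving point of tangency. In both cases it equals $p_\zeta$, by biduality in the second. This excludes (c). Alternative (b) would give a triple point or infinitely many flexes, so it is excluded as well.

Hence (a) holds along every polar curve of $\beta$. Since $d\beta$ is independent of the coordinates, this argument applies in every affine chart. So $d\beta$ is a regular two-form on the dual plane, and it must be zero.

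*Case 2: $X$ is a union of lines through one point, and is not a triple line.* Choose coordinates with $f\in\mathsf k[x_1,x_2]$. For $Z$ in the affine chart, (b) is impossible.

If (c) holds, we may take $f=x_1x_2^2$. Then $p_\zeta=(0:1)$, so $Z$ is a line $a_2=\text{const}$. The lines $L_p$ with $x_2(p)=0$ are the lines $a_1=\text{const}$. By Lemma 3.4, $\beta_2$ has at most a simple pole along $Z$. Since $\partial_2h=-f^1=-\beta_2^2$, the same is true of $h$. This contradicts (c).

So (a) holds along all affine polar curves, and
$$\beta=\sum_Z r_Z\,\frac{d\zeta_Z}{\zeta_Z}+\beta^0,$$
where $\beta^0$ is a polynomial one-form. On a general $L_p$ with $p\in X$, the form $\beta^0$ has at most a simple pole at infinity, so its restriction vanishes. These lines form at least two parallel families with different directions. Hence $\beta^0=0$ and $d\beta=0$.

*Case 3: $f=x_2^3$.* Here (3.7) reads $\partial_1h=3\beta_2^2$ and $\partial_2h=0$. So $\beta_2$ depends only on $a_1$. The restriction of $\beta$ to a general line $a_1=\text{const}$ is $\beta_2\,da_2$, and by Lemma 3.4 it has at most a simple pole at infinity. Hence $\beta_2=0$, and then $f_0=-\beta_2^3=0$.

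Each case contradicts $\rho\ne0$ or $f_0\ne0$. ∎

### 3.4. End of the proof of Theorem 3.1

Let $o$ be the point $\lambda_1=\lambda_2=0$. It does not lie on $\ell=0$. Call a weighted rational section $\gamma$ without indices *admissible* if
$$\lambda_2\nabla_1\gamma=\lambda_1\nabla_2\gamma.$$
For such $\gamma$, define $\gamma'$ by $\nabla_u\gamma=\lambda_u\gamma'$. Away from $o$, the section $\gamma'$ is regular wherever $\gamma$ is. Since $\rho=0$, the formulas (2.3) show that $\gamma'$ is again admissible. The operation $\gamma\mapsto\gamma'$ satisfies the Leibniz rule, and $\ell'=1$.

By (3.2), $\sigma_1\wedge\sigma_2=0$. So (2.2) shows that $\sigma$ is admissible, and hence so are $P$ and $\varphi$. We have
$$\sigma\wedge\sigma'=\ell^{k-1},\qquad \sigma\wedge\sigma''=(k-1)\ell^{k-2}.$$
Define $\kappa$ by $\sigma'\wedge\sigma''=\ell^{k-2}\kappa$. Then
$$T_{u,vw}=\lambda_u\lambda_v\lambda_w\,\kappa\quad\text{on }X .$$
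Thus $\kappa$ is an admissible section of $\mathcal O_X(-1)$, regular away from $o$.

Apply (2.2) to $\sigma,\sigma',\sigma''$, project to $\mathcal O_X(t)$, and substitute $P=\ell^k\varphi$. The result is
$$\ell\varphi''+(k+1)\varphi'+\kappa\varphi=0. \tag{3.9}$$

**Lemma 3.7.** *The section $\kappa$ vanishes on some component $Y$ of $X$.*

*Proof.* If $\nu\ge4$, then (3.3) and (3.4) give $\lambda_2^3T_{1,11}=\lambda_1^3T_{2,22}$ as polynomials. So both quadrics vanish, and $\kappa=0$. Now let $\nu=3$.

*Case 1: every component of $X$ is a line through $o$.* Write $f=m_1m_2m_3$, where the $m_r$ are linear forms vanishing at $o$. We use the following observation. Let $m$ be a linear form vanishing at $o$, and let $\gamma$ be an admissible global section of a vector bundle on the curve $mg=0$. Then $\gamma'$ is regular on the curve $g=0$.

To see this, trivialize the bundle near $o$ and lift $\nabla_u\gamma$ to a vector $\gamma_u$ of functions on the plane. Then $\lambda_2\gamma_1-\lambda_1\gamma_2=mg\,y$ for some regular $y$. Writing $m=c_1\lambda_2-c_2\lambda_1$, we get
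$$\lambda_2(\gamma_1-c_1gy)=\lambda_1(\gamma_2-c_2gy).$$
So $\gamma_u\equiv\lambda_uy_1\pmod g$ for a regular $y_1$, as claimed.

Applying the observation twice, we see that $\sigma'$ and $\sigma''$ are regular on the line $Y=\{m_3=0\}$. Hence $\kappa|_Y\in H^0(\mathcal O_Y(-1))=0$.

*Case 2: $o$ is defined over $\mathsf k$, and some component $Y$ is not a line through $o$.* The span of $\lambda_1,\lambda_2$ is then stable under the $\partial_v$, so $S=0$ and $\nabla\lambda_u=0$. By repeated differentiation, $\varphi^{(n)}$ is carried to global sections by all monomials of degree $n$ in $\lambda_1,\lambda_2$. The same holds for $\kappa^{(n)}$, with monomials of degree $n+3$.

Let $d=\deg Y$, and let $\mu<d$ be the multiplicity of $Y$ at $o$. On the normalization of $Y$, both $\varphi^{(n)}$ and $\kappa^{(n)}$ are then sections of line bundles of degree $\text{const}-n(d-\mu)$. So they vanish on $Y$ for large $n$.

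Recall that $\varphi|_Y\ne0$. If $\kappa|_Y\ne0$, let $n_1,n_2$ be maximal such that $\varphi^{(n_1)}$ and $\kappa^{(n_2)}$ are nonzero on $Y$. Differentiating (3.9) $n_1+n_2$ times gives $\kappa^{(n_2)}\varphi^{(n_1)}=0$ on $Y$, a contradiction.

*Case 3: $o$ is not defined over $\mathsf k$, and we are not in Case 1.* If some component $Y$ misses $o$, then $\kappa|_Y\in H^0(\mathcal O_Y(-1))=0$.

Otherwise $X$ is an integral cubic and $o$ lies over its generic point. So $o$ is a smooth point and is not a flex. Since $\kappa$ has a pole of order at most three at $o$, it is a section of $\mathcal O_X(-1)\otimes\mathcal O_X(3o)$. This line bundle has degree zero, and it is nontrivial because $o$ is not a flex. So $\kappa=0$. ∎

**Lemma 3.8.** *On the component $Y$ of Lemma 3.7 we have $\varphi'=0$.*

*Proof.* On $Y$, equation (3.9) becomes $\ell\varphi''+(k+1)\varphi'=0$. Take a point of $D\cap Y$. There $\ell$ is a local parameter and $\varphi'$ is regular. If $\varphi'$ had finite order $r\ge0$ at this point, the leading term would give $r+k+1=0$, which is impossible. ∎

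Finally, consider the global sections
$$k\lambda_u\sigma-\ell\sigma_u\in H^0(W(t+1)),\qquad u=1,2 .$$
Their images in $\mathcal O_X(t+1)$ are $-\lambda_u\ell^{k+1}\varphi'$, and these vanish on $Y$. By (2.1), their restrictions to $Y$ are therefore sections of
$$\mathcal O_Y(\nu-3-j+t+1)=\mathcal O_Y(1-i).$$
Since $i\ge2$, these restrictions are zero. Taking the wedge product with $\sigma$ gives $\ell^k\lambda_u=0$ on $Y$ for $u=1,2$. This is impossible, because $Y$ is a curve and $\lambda_1,\lambda_2$ have only one common zero. The contradiction proves Theorem 3.1. ∎

### 3.5. Fields of positive characteristic

The next theorem proves the conjecture in [AAISY, §3.3]. Consequently, all the algebras shown there to be almost strong Lefschetz in characteristic $p>j$ are strong Lefschetz.

**Theorem 3.9.** *Let $A$ be a codimension three AG algebra of socle degree $j$ over an infinite field of characteristic $p>j$. Then $\ell^{j-2}:A_1\to A_{j-1}$ is bijective for general $\ell$.*

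*Proof.* We may assume that the field is algebraically closed. Since $p>j\ge2$, the Macaulay dual generator can be regarded as an ordinary form $F(X,Y,Z)$ of degree $j$, and it is not a cone. The matrix of $\ell^{j-2}$ is $(j-2)!$ times the Hessian matrix of $F$, evaluated at the coefficients of $\ell$. So we must show that $\det\operatorname{Hess}F\ne0$.

*Case 1: $F$ has an irreducible factor $G$ of degree at least two, with multiplicity $m$.* Then $0<m<j$. Near a general point, write the curve $G=0$ as the graph of a power series. The second derivative of this series is not identically zero. Otherwise the tangent line would have contact of order at least $p>\deg G$, contradicting Bézout's theorem. So we can choose affine coordinates in which $F=0$ is locally $(Y-\gamma(X))^m=0$, with $\gamma=cX^2+\cdots$ and $c\ne0$.

Write $U=\log F(X,Y,1)$ formally; only its derivatives will be used. Euler's relations give
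$$\det\operatorname{Hess}F=j(j-1)F^3\det M,\qquad M_{uv}=U_{uv}+U_uU_v/j\quad(u,v\in\{X,Y\}).$$
Along $X=0$ we have
$$M_{XX}=-\frac{2cm}{Y}+O(1),\qquad M_{YY}=-\frac{m(j-m)}{jY^2}+O(Y^{-1}),\qquad M_{XY}=O(Y^{-1}).$$
So the coefficient of $Y^{-3}$ in $\det M$ is $2cm^2(j-m)/j\ne0$.

*Case 2: $F=\prod L_a^{m_a}$ is a product of powers of distinct linear forms.* The lines $L_a=0$ are not concurrent, since $F$ is not a cone. Euler's relations give $\det\operatorname{Hess}F=-(j-1)F^3\det\operatorname{Hess}(\log F)$. By the Cauchy–Binet formula,
$$\frac{\det\operatorname{Hess}F}{(j-1)F^3}=\sum_{a<b<c}m_am_bm_c\frac{\det(L_a,L_b,L_c)^2}{(L_aL_bL_c)^2}.$$
Choose coordinates with $L_1=Z$ and $L_2=Y$, and set $X=1$. Take the coefficient of $Z^{-2}$, and in it take the coefficient of $Y^{-2}$. The result is $m_1m'm''$. Here $m'$ is the total multiplicity of the lines other than $L_1$ through $(1:0:0)$, and $m''$ is the total multiplicity of the lines missing that point. All three factors lie between $1$ and $j$, so their product is nonzero. ∎
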